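# Sharp pointwise decay at singular points of the parabolic obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindgren and Monneau stated a second order expansion at singular points of $\Delta u-u_t=f\chi_{\{u>0\}}$, $u\ge0$, with an error that is a power of the radius $r$ when $f$ is constant. We show that this estimate is false in every dimension. We give a short direct proof of the expansion with the optimal error, which is $1/\log\log(1/r)$ plus the Dini integral of $f$. The same argument proves their estimate, under weaker hypotheses, for two classes of blow-ups, and it recovers their theorem on the structure of the singular set.

**AMS Classification:** 35R35.

**Keywords:** Parabolic obstacle problem, singular point, Dini condition, rate of convergence.

## 1 Introduction

Let $H=\Delta-\partial_t$. This paper concerns solutions of

$$
\begin{cases}
Hu=f\chi_{\{u>0\}},\quad u\ge 0\quad\text{in }\mathbb R^n\times(-1,0],\\
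u,f\in L^2,\quad \operatorname{supp}u\subset B_1\times(-1,0],\\
0\in\{u=0\}\cap\partial\{u>0\},\quad f(0)=1,
\end{cases}\tag{1.1}
$$

and the speed at which $u$ approaches a polynomial at the origin.

### 1.1 Main results

We use the quantities of Lindgren and Monneau [LM]. Let $G$ be the heat kernel, $S_r=\mathbb R^n\times(-r^2,0]$ and $d\gamma=G(x,-t)\,dx\,dt$. Put

$$
\sigma_p(r)=\sup_{\rho\le r}\Big(\frac1{\rho^2}\int_{S_\rho}|f-1|^p\,d\gamma\Big)^{1/p},\qquad
\Sigma_p(r)=\sigma_p(r)+\int_0^r\frac{\sigma_p(\rho)}\rho\,d\rho .
$$

We write $\sigma=\sigma_2$ and $\Sigma=\Sigma_2$, and call $\sigma$ *Dini* if $\int_0^1\sigma(\rho)\,d\rho/\rho<\infty$. Let $\mathcal P_{\rm sing}$ be the set of polynomials $P=\frac12x\cdot Ax+mt$ with $A\ge0$, $m\le0$ and $HP=1$. Define

$$
N(r,P)=\Big(\frac1{r^4}\int_{S_r}|u-P|^2\,\frac{d\gamma}{-t}\Big)^{1/2},
$$

$$
N_{\rm sing}(u,r)=\inf_{P\in\mathcal P_{\rm sing}}N(r,P),\qquad M_{\rm sing}(u,r)=\sup_{\rho\le r}N_{\rm sing}(u,\rho).
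$$

The Weiss energy $E(r,u)=r^{-4}\int_{S_r}(|\nabla u|^2+2u+u^2/t)\,d\gamma$, integrated first in $x$, equals $\frac12$ on $\mathcal P_{\rm sing}$. We call the origin *singular* if $E(0^+,u)\ge\frac12$. Equality then holds by Section 2, so this is the notion used in [LM].

The main estimate of [LM] is their Theorem 1.3. It assumes $f\in L^p$ with $p>(n+2)/2$ and $p\ge2$, bounded $L^p$ averages of $f$ at the origin, and a double Dini condition. It asserts that $M_{\rm sing}(u,r_0)\le M_0$ implies, for some $P_0\in\mathcal P_{\rm sing}$ and all $r<r_0$,

$$
N(r,P_0)\le C\Big(M_{\rm sing}(u,r_0)\,r^\alpha+\int_0^r\frac{\Sigma_p(\rho)}\rho\,d\rho+r^\alpha\int_r^1\frac{\Sigma_p(\rho)}{\rho^{1+\alpha}}\,d\rho\Big),\tag{1.2}
$$

where $\alpha>0$. Since $u=0$ for $|x|\ge1$, one always has $M_{\rm sing}(u,r_0)\ge c(n,r_0)>0$. The assertion could therefore be made vacuous by fixing $r_0$ and taking $M_0$ below this bound. Its intended meaning is that (1.2) holds at singular points.

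**In that sense the theorem is false, so we do not prove it as stated.** We prove the optimal replacement, two cases in which (1.2) is true, and a counterexample.

**Theorem 1.1 (Expansion at singular points).** *There are $M_0,C>0$, depending only on $n$, with the following property. Let $u$ solve (1.1), let $\sigma$ be Dini and let $r_0\in(0,1)$. If $M_{\rm sing}(u,r_0)\le M_0$, the origin is singular. If the origin is singular, there is $P_0\in\mathcal P_{\rm sing}$ such that, for $0<r<r_0$,*

$$
N(r,P_0)\le C\Big(\frac{1+K_0}{\log(2+\log(r_0/r))}+\int_0^r\frac{\sigma(\rho)}\rho\,d\rho\Big),\qquad K_0=N_{\rm sing}(u,r_0)+\Sigma(r_0).
$$

In particular the blow-up is unique.

**Theorem 1.2 (Power decay).** *In Theorem 1.1, suppose that $P_0=\frac12x\cdot A_0x+m_0t$ satisfies*

$$
A_0>0\ \text{ and }\ m_0<0,\qquad\text{or}\qquad P_0=\tfrac12(x\cdot e)^2\ \text{ with }|e|=1.\tag{1.3}
$$

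*Then there are $\alpha=\alpha(n,P_0)\in(0,1)$ and $C=C(n,P_0,r_0)$ such that, for $0<r<r_0$,*

$$
N(r,P_0)\le Cr^\alpha\Big(N_{\rm sing}(u,r_0)+\int_r^1\frac{\Sigma(\rho)}{\rho^{1+\alpha}}\,d\rho\Big).
$$

As $\Sigma\le\Sigma_p$ for $p\ge2$, this gives (1.2) without its middle term, under a single Dini condition in $L^2$.

**Theorem 1.3 (Optimality, and failure of (1.2)).** *For every $n\ge1$ there is a solution of (1.1), with $f$ bounded and equal to $1$ near the origin, such that $M_{\rm sing}(u,r)\to0$ as $r\to0$ and*

$$
\limsup_{r\to0}\,N(r,P)\log\log\frac1r>0\qquad\text{for every }P\in\mathcal P_{\rm sing}.
$$

For this solution $\sigma_p(r)\le Ce^{-c/r^2}$, so the right side of (1.2) is $O(r^\alpha)$. For any $M_0>0$, the hypotheses of [LM, Theorem 1.3] hold once $r_0$ is small. The conclusion fails for every choice of $\alpha,C,r_0,P_0$. When $n=1$, the only polynomial not covered by (1.3) is $-t$, and it is the blow-up in this example.

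Finally, Theorem 1.1 yields the structure theorem [LM, Theorem 1.9]. Let $d(x,t)=(|x|^2+|t|)^{1/2}$. A function is *parabolic $C^1$* if its spatial gradient is continuous and its increments over a time $\delta$ are $o(\sqrt\delta)$, locally uniformly. A parabolic $C^1$ manifold of dimension $k+1$ is, after a spatial rotation, the graph of such a map $\mathbb R^k\times\mathbb R\to\mathbb R^{n-k}$.

**Corollary 1.4 (The singular set).** *Let $u$ solve (1.1), and let $f$ have a Dini modulus of continuity with respect to $d$ near the origin. Let $X_0$ be a singular point close to the origin, with blow-up $\frac12x\cdot A_0x+m_0t$. Then the singular points near $X_0$ lie*

1. *in a parabolic $C^1$ manifold of dimension $k+1$, if $k=\dim\ker A_0\le n-1$;*
2. *in a Euclidean $C^2$ graph $t=t(x)$, if $m_0<0$.*

*At least one of these cases applies.*

### 1.2 Known results

Our two monotonicity formulae are those of Weiss [W] and Monneau [M]. Parabolic versions of the second appear in [BDM], [B] and [LM]. We write them in the similarity variables of Giga and Kohn [GK] and expand in Hermite polynomials, as is customary in blow-up problems (see for instance [HV2]).

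For the elliptic problem, Colombo, Spolaor and Velichkov [CSV] proved a logarithmic rate. Lemma 3.1 adapts their idea of controlling the negative part of the quadratic component by the remaining modes. Figalli and Serra [FS] obtained a power rate on the top stratum. They also constructed stationary solutions with no power rate for $n\ge3$, which are already incompatible with (1.2) in those dimensions. Much finer expansions are known when $u_t\ge0$; see [FRS] and [MR].

Double logarithms are familiar from extinction in the oxygen consumption and supercooled Stefan problems; see Herrero and Velázquez [HV1]. Our example is such an extinction, and our barrier is in the spirit of Petrovsky [P]. We are not aware of an earlier general bound like Theorem 1.1.

The proof of (1.2) in [LM] is by contradiction. It uses growth estimates, the classification of blow-ups, a compactness theorem in Gaussian spaces and two Liouville theorems. The proofs of Theorems 1.1 and 1.2 need none of these. The gap in [LM] is in Step 4 of the proof of their Proposition 5.10. There a sign condition on a subset of $\{t=0\}$ is passed to a limit that is only known to hold in $L^2$. Their results on regular points are not discussed here.

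### 1.3 Organization of the paper

Section 2 contains the monotonicity formulae and their consequences. Theorems 1.1 and 1.2 are proved in Section 3, Theorem 1.3 in Section 4, and Corollary 1.4 in Section 5.

### 1.4 Notation

We write $Q_r^-=B_r\times(-r^2,0]$ and $d\nu=G(y,1)\,dy$. The norm and scalar product of $L^2(\nu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|w\|_{H^1}^2=\|w\|^2+\|\nabla w\|^2$. Constants $C,c>0$ depend only on $n$ unless otherwise indicated.

The operator $\mathcal L=\Delta-\frac y2\cdot\nabla+1$ is self-adjoint in $L^2(\nu)$. This space is the orthogonal sum of the spaces $\mathcal H_k$ of Hermite polynomials of degree $k$, and $\mathcal L=1-\frac k2$ on $\mathcal H_k$. We identify $P\in\mathcal P_{\rm sing}$ with $\phi=P(\cdot,-1)$. Then $\mathcal P_{\rm sing}$ becomes the compact set

$$
\mathcal P=\{\phi\in1+\mathcal H_2:\ \phi\ge0\},
$$

and $P=-t$ becomes $\phi=1$.

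## 2 Monotonicity formulae

In Sections 2 and 3, $u$ solves (1.1) and $\sigma$ is Dini.

### 2.1 The formulae in similarity variables

Set $t=-e^{-s}$, $x=y\sqrt{-t}$ and $v(y,s)=u(x,t)/(-t)$. The radius $r$ corresponds to $s$ through $r=e^{-s/2}$. With

$$
\chi=\chi_{\{v=0\}},\qquad g=(f-1)\chi_{\{v>0\}},\qquad h=v_s+g,
$$

the equation becomes

$$
\mathcal L(v-\phi)=h-\chi\qquad\text{for every }\phi\in\mathcal P.\tag{2.1}
$$

By the interior $L^2$ estimate for the heat equation, $v$, $v_s$, $\nabla v$ and $D^2v$ are square integrable locally in $s>0$, with bounded support in $y$. Hence $s\mapsto v(s)$ is continuous in $H^1$, and the differentiations below are justified by mollification. Also $v_s=0$ almost everywhere on $\{v=0\}$.

Let $z_k$ be the component of $v-1$ in $\mathcal H_k$, and put

$$
D=\|\nabla v\|^2-\|v-1\|^2=\sum_k\Big(\frac k2-1\Big)\|z_k\|^2 .
$$

Since $\phi-1\in\ker\mathcal L$, we have $D=-\langle\mathcal L(v-\phi),v-\phi\rangle$ for all $\phi\in\mathcal P$. A change of variables gives

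$$
N(r,P)^2=\int_s^\infty e^{-2(\theta-s)}\|v(\theta)-\phi\|^2d\theta,\qquad
E(r,u)=\int_s^\infty e^{-2(\theta-s)}(1+D(\theta))\,d\theta.\tag{2.2}
$$

To measure the errors, let

$$
\varsigma(s)=\sigma(r),\qquad \tau(s)=\Sigma(r)=\varsigma(s)+\tfrac12\int_s^\infty\varsigma,\qquad \eta(s)=\int_s^\infty\|g\|^2 .
$$

These functions decrease to $0$. We have $\int_s^{s+1}\|g\|^2\le e\,\varsigma(s)^2$ and $\sum_{j\ge0}\varsigma(s+j)\le2\tau(s)$. Summing over unit intervals gives $\eta\le C\varsigma\tau$ and

$$
\int_s^\infty\|g\|\le C\tau(s),\qquad\int_s^\infty\eta\le C\tau(s)^2.\tag{2.3}
$$

**Proposition 2.1 (Weiss and Monneau formulae).** *Let $W=D+\eta$, $\phi\in\mathcal P$ and $w=v-\phi$. For almost every $s$,*

$$W'\le-\|h\|^2,\tag{2.4}$$

$$D+\langle\chi,\phi\rangle=-\langle h,w\rangle,\tag{2.5}$$

$$\big(\tfrac12\|w\|^2\big)'\le-W+\eta+\|g\|\,\|w\|.\tag{2.6}$$

**Proof of Proposition 2.1.** By (2.1) and $\chi v_s=0$,

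$$D'=-2\langle h-\chi,v_s\rangle=-2\langle h,h-g\rangle\le-\|h\|^2+\|g\|^2,$$

which is (2.4). Multiplying (2.1) by $w$ and using $\chi v=0$ gives (2.5). Finally $(\frac12\|w\|^2)'=\langle h-g,w\rangle$, so (2.6) follows from (2.5) and $\langle\chi,\phi\rangle\ge0$. ∎

Thus $D$ has a limit $D_\infty\in[-\infty,\infty)$, and $E(0^+,u)=(1+D_\infty)/2$. The origin is singular exactly when $W\ge0$ for all $s$.

### 2.2 Control of the non-quadratic part

Write $v=q+R$ with $q=1+z_2$, and let $\delta(s)$ be the distance from $v(s)$ to $\mathcal P$ in $L^2(\nu)$.

**Lemma 2.2 (Estimates at a fixed time).** *For almost every $s$ and all $\phi\in\mathcal P$,*

$$\|z_0+z_1\|\le C\big(\langle\chi,\phi\rangle+\|h\|\big).\tag{2.7}$$

*If the origin is singular, then also*

$$\|R\|_{H^1}^2\le C\big(\|h\|\,\|v-\phi\|+\|h\|^2+\eta\big).\tag{2.8}$$

**Proof of Lemma 2.2.** Projecting (2.1) on $\mathcal H_0\oplus\mathcal H_1$ gives

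$$\|z_0+z_1\|\le2\|h\|+C\langle\chi,1+|y|^2\rangle .$$

The polynomial $\psi=1+|y|^2-(2n+1)\phi$ is even, of degree at most two and of mean zero. It therefore lies in $\mathcal H_2=\ker\mathcal L$, and (2.1) gives $\langle\chi,\psi\rangle=\langle h,\psi\rangle\le C\|h\|$. This proves (2.7).

Next, comparing coefficients,

$$\|R\|_{H^1}^2=\sum_{k\ne2}\Big(1+\frac k2\Big)\|z_k\|^2\le5D+6\|z_0+z_1\|^2 .$$

We have $D\le W$, $W\ge0$ and $0\le\langle\chi,\phi\rangle\le1$. By (2.7), the right side is at most $C(W+\langle\chi,\phi\rangle+\|h\|^2)$. Now apply (2.5). ∎

**Lemma 2.3 (Energy gap).** *If $M_0=M_0(n)$ is small and $M_{\rm sing}(u,r_0)\le M_0$, then the origin is singular.*

**Proof of Lemma 2.3.** By (2.2), $\int_s^{s+1}\delta^2\le e^2M_0^2$ for large $s$. Since $-D\le\|z_0+z_1\|^2\le\delta^2$, the number $b=-D_\infty$ is at most $e^2M_0^2$. In particular $W$ is bounded below, so $\|h\|^2$ is integrable at infinity by (2.4).

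We can therefore choose $s_j\to\infty$ along which $\|h\|\to0$, $\|v\|$ stays bounded, and (2.5) and (2.7) hold. Take $\phi=1$. Then (2.5) gives $\langle\chi,1\rangle\to b$, and (2.7) gives $0\le b\le Cb^2$. For small $M_0$ this forces $b=0$. ∎

**Proposition 2.4 (Stability and good times).** *Suppose the origin is singular. Let $s>0$, $\phi\in\mathcal P$ and $K=\|v(s)-\phi\|+\tau(s)$. Then*

1. *$\|v(s')-\phi\|\le CK$ for all $s'\ge s$;*
2. *for every $L\ge1$ there is $s^*\in(s+L,s+L+1)$ with $\|R(s^*)\|_{H^1}\le CKL^{-1/4}$.*

**Proof of Proposition 2.4.** Let $B=\max_{[s,s']}\|v-\phi\|$. By (2.6) and (2.3), for $\theta\in[s,s']$,

$$\tfrac12\|v(\theta)-\phi\|^2+\int_s^\theta W\le CK^2+CKB .$$

Since $W\ge0$, this gives $B\le CK$, which is part 1. It also gives $\int_s^\infty W\le CK^2$, so that $D_\infty=0$.

Both $W$ and $\eta$ are nonnegative and nonincreasing. Hence

$$W(s+L)+\eta(s+L)\le CK^2/L .$$

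By (2.4), $\int_{s+L}^{s+L+1}\|h\|^2\le CK^2/L$. Choose $s^*$ in this interval such that (2.8) holds and $\|h(s^*)\|^2\le CK^2/L$. Then (2.8) and part 1 give part 2. ∎

## 3 Pointwise decay estimates at singular points

### 3.1 A consequence of positivity

The polynomial $q$ need not be nonnegative, but $q+R$ is. The double logarithm comes from the next lemma: $q$ may become negative only far away, where $\nu$ is exponentially small.

**Lemma 3.1 (Distance to $\mathcal P$).** *For all $s>0$ and $\lambda\ge1$,*

$$\delta\le C\big(\|q\|/\lambda+e^\lambda\|R\|\big).\tag{3.1}$$

*If $\phi_0$ corresponds to a polynomial $P_0$ as in (1.3), then, with $C_0=C_0(n,P_0)$,*

$$\delta\le C_0\big(\|v-\phi_0\|/\lambda+e^\lambda\|R\|_{H^1}\big).\tag{3.2}$$

**Proof of Lemma 3.1.**

**Step 1: The coefficients.** Let $k\ge0$, and suppose that $c_0+\sum_{i=1}^kc_iy_i^2+F\ge0$ almost everywhere in $\mathbb R^k$, with all $|c_j|\le B$. We claim that

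$$c_j\ge-C\big(B/\lambda+e^\lambda\|F\|\big),\qquad 0\le j\le k,\tag{3.3}$$

where the norm is the Gaussian one in $\mathbb R^k$.

This is clear if $k=0$ or $c_j\ge0$. Otherwise, if $j=0$, the polynomial is at most $c_0+B/\lambda$ on $B_{1/\lambda}(0)$. If $j\ge1$, it is at most $c_j\lambda+2B$ on $B_1((1+\sqrt\lambda)e_j)$. Both balls have Gaussian measure at least $ce^{-2\lambda}$. Each therefore contains a set of positive measure on which $F\le Ce^\lambda\|F\|$, and (3.3) follows.

**Step 2: Proof of (3.1).** After a rotation, $q=c_0+\sum_{i=1}^nc_iy_i^2$ with $c_1\ge\dots\ge c_n$. Suppose that all $c_j\ge-\beta$, where $\beta\ge0$. Replacing each coefficient by its positive part gives $\tilde q\ge q$ with $\|\tilde q-q\|\le C\beta$. Thus $1\le\langle\tilde q,1\rangle\le1+C\beta$. Since $\tilde q/\langle\tilde q,1\rangle$ lies in the bounded set $\mathcal P$, we obtain

$$\delta\le\|R\|+C\beta.\tag{3.4}$$

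Now (3.3), with $k=n$, $F=R$ and $B=C\|q\|$, gives (3.1).

**Step 3: Proof of (3.2).** Let $\varepsilon=\|q-\phi_0\|\le\|v-\phi_0\|$, and let $\varepsilon_0=\varepsilon_0(n,P_0)$ be small. If $\varepsilon\ge\varepsilon_0$, then $\|q\|\le C_0\varepsilon$ and (3.1) suffices. Assume $\varepsilon<\varepsilon_0$.

In the first case of (1.3), all $c_j$ are positive, and we take $\beta=0$ in (3.4).

In the second case, the Lipschitz dependence of eigenvalues on the matrix gives $c_1>0$ and $|c_j|\le C\varepsilon$ for $j\ne1$. Apply (3.3) on the hyperplane $\{y_1=0\}$, with $B=C\varepsilon$ and $F$ the trace of $R$. The one-dimensional Sobolev inequality in $y_1\in(-1,1)$ gives $\|F\|\le C\|R\|_{H^1}$. Hence (3.4) yields (3.2). ∎

### 3.2 Decay estimates

**Proof of Theorem 1.1.** By Lemma 2.3, we may assume that the origin is singular.

**Step 1: Convergence.** Let $r_0=e^{-s_0/2}$, and let $\phi_1\in\mathcal P$ attain $N_{\rm sing}(u,r_0)$. By (2.2), there is $s_1\in[s_0,s_0+1]$ with $\|v(s_1)-\phi_1\|\le eK_0$. By Proposition 2.4, $\|v(s)-\phi_1\|\le CK_0$ for $s\ge s_1$.

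Given $L\ge1$, let $s^*\in(s_1+L,s_1+L+1)$ be given by part 2 of that proposition. Then (3.1) with $\lambda=1+\frac18\log L$ gives

$$\delta(s^*)\le C\,\frac{1+K_0}{1+\log L}.\tag{3.5}$$

Apply part 1 of the proposition at time $s^*$, with the element of $\mathcal P$ nearest to $v(s^*)$. After time $s^*$, the function $v$ stays within $C(\delta(s^*)+\tau(s^*))$ of that element. Letting $L\to\infty$ shows that $v(s)$ converges in $L^2(\nu)$ to some $\phi_0\in\mathcal P$. The same application of part 1, at an arbitrary time $s'$, now gives

$$\|v(s)-\phi_0\|\le C\big(\delta(s')+\tau(s')\big)\qquad\text{for }s\ge s'>0.\tag{3.6}$$

**Step 2: The rate.** For $s\ge s_0+3$, take $L=s-s_1-1$, so that $s^*\in(s-1,s)$. By monotonicity, $\varsigma(s-1)\le L^{-1}\int_{s_1}^{s-1}\varsigma\le2K_0/L$. Hence $\tau(s^*)\le3K_0/L+\frac12\int_s^\infty\varsigma$. Together with (3.5) and (3.6), this gives

$$\|v(s)-\phi_0\|\le C\Big(\frac{1+K_0}{\log(2+\log(r_0/r))}+\int_0^r\frac{\sigma(\rho)}\rho\,d\rho\Big).\tag{3.7}$$

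The right side is nonincreasing in $s$, so by (2.2) it also bounds $N(r,P_0)$.

For $s_0\le s\le s_0+3$, use $\|\phi_0-\phi_1\|\le CK_0$ to get

$$N(r,P_0)\le e^3N(r_0,P_0)\le CK_0.\tag{3.8}$$

This completes the proof. ∎

**Proof of Theorem 1.2.** Let $a(s)=\|v(s)-\phi_0\|$. Apply Proposition 2.4 with $\phi=\phi_0$, then (3.2) at the time $s^*$, then (3.6). For all $\lambda,L\ge1$ we get

$$a(s+L+1)\le CC_0\big(\lambda^{-1}+e^\lambda L^{-1/4}\big)\big(a(s)+\tau(s)\big)+C\tau(s).$$

Choose first $\lambda$ and then $L$ large, depending on $n$ and $P_0$. With $T=L+1$,

$$a(s+T)\le\tfrac12a(s)+C\tau(s).$$

Put $\alpha=(2\log2)/T$ and $\rho_j=e^{-(s_1+jT)/2}$, so that $\rho_{j+1}^\alpha=\frac12\rho_j^\alpha$. Since $a(s_1)\le CK_0$, iteration gives

$$(a+\tau)(s_1+jT)\le C\rho_j^\alpha\Big(\frac{K_0}{\rho_0^\alpha}+\sum_{i=1}^j\frac{\Sigma(\rho_i)}{\rho_i^\alpha}\Big).$$

Because $\Sigma$ is nondecreasing,

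$$\frac{\Sigma(\rho_i)}{\rho_i^\alpha}\le2\int_{\rho_i}^{\rho_{i-1}}\frac{\Sigma(\rho)}{\rho^{1+\alpha}}\,d\rho,\qquad
\Sigma(r_0)\le\frac1{1-r_0}\int_{r_0}^1\frac{\Sigma(\rho)}{\rho^{1+\alpha}}\,d\rho .$$

If $\rho_{j+1}<r\le\rho_j$, then Proposition 2.4 and (2.2) give $N(r,P_0)\le C(a+\tau)(s_1+jT)$, and the result follows. If $\rho_0<r<r_0$, use (3.8). ∎

## 4 A solution with doubly logarithmic decay

We first turn the integral estimate into a pointwise one.

**Lemma 4.1 (Pointwise lower bound).** *Let $u$ solve (1.1) with $f$ bounded, and let $P\in\mathcal P_{\rm sing}$. For $r<1$,*

$$P-u\le Cr^2\Big(N(r,P)+\sup_{Q^-_{\sqrt r}}|f-1|+\|f-1\|_\infty e^{-c/r}\Big)\qquad\text{in }Q^-_{r/2}.$$

**Proof of Lemma 4.1.** Let $w=P-u$, so that $Hw\ge-|f-1|$. Choose $t'\in[-r^2,-r^2/2]$ with

$$\int w(\xi,t')^2G(\xi,-t')\,d\xi\le Cr^4N(r,P)^2 .$$

For $(x,t)\in Q^-_{r/2}$, Duhamel's formula gives

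$$w(x,t)\le\int|w(\xi,t')|\,G(x-\xi,t-t')\,d\xi+\int_{t'}^t\!\int|f(\xi,\theta)-1|\,G(x-\xi,t-\theta)\,d\xi\,d\theta .$$

Since $r^2/4\le t-t'\le-t'$, we have $G(x-\xi,t-t')\le Ce^{|\xi|/(2r)}G(\xi,-t')$. By the Cauchy–Schwarz inequality, the first term is at most $Cr^2N(r,P)$. Splitting the second at $|\xi|=\sqrt r$ gives the other two terms. ∎

**Proof of Theorem 1.3.**

**Step 1: A bump that goes extinct.** Fix $\kappa\in(0,1)$ and let $\beta_\varepsilon(a)=1-e^{-a/\varepsilon}$. Let $U^\varepsilon\ge0$ be the bounded solution of

$$U_t=U_{xx}-\beta_\varepsilon(U)\quad\text{in }\mathbb R\times(0,\infty),\qquad U(x,0)=2e^{-\kappa x^2/4}.$$

By the maximum principle, $U^\varepsilon$ is even, nonincreasing in $|x|$, and bounded by the caloric extension of its initial datum. Moreover $U^\varepsilon_{xx}\ge-\kappa$. Indeed, this holds at $t=0$, and

$$\big(\partial_t-\partial_{xx}+\beta_\varepsilon'\big)(U^\varepsilon_{xx}+\kappa)=\kappa\beta'_\varepsilon-\beta''_\varepsilon\,(U^\varepsilon_x)^2\ge0 .$$

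Since $0\le\beta_\varepsilon(U^\varepsilon)\le1$, the family is locally bounded in $W^{2,1}_p$ for every $p<\infty$. A subsequence converges locally uniformly to a function $U$ with the same properties. We have $HU=1$ in $\{U>0\}$, and $HU=0$ almost everywhere in $\{U=0\}$. Also

$$U(0,t)-\tfrac\kappa2x^2\le U(x,t)\le U(0,t).$$

As long as $U(0,t)>0$, the function $U$ is smooth near $(0,t)$, and $U_t(0,t)=U_{xx}(0,t)-1\in[-1-\kappa,-1]$. So $U(0,\cdot)$ has a first zero $T\in(1,2]$. For $-1\le t\le0$, the function $V(x,t)=U(x,T+t)$ satisfies

$$V(0,t)\ge-t,\qquad|V(x,t)+t|\le\kappa(|t|+x^2).\tag{4.1}$$

**Step 2: The solution and its blow-up.** Let $u(x,t)=\zeta(x,t)V(x_1,t)$, where $\zeta\ge0$ is smooth, supported in $Q_1^-$ and equal to $1$ in $Q^-_{1/2}$. Put $f=Hu$ on $\{u>0\}$ and $f=\chi_{Q_1^-}$ elsewhere. Then $u$ solves (1.1), $f$ is bounded, and $f=1$ in $Q^-_{1/2}$.

By (4.1), $N(r,-t)\le C\kappa+o(1)$ as $r\to0$. Fix $\kappa$ with $C\kappa<M_0$. Theorem 1.1 then applies for small $r_0$, and gives $M_{\rm sing}(u,r)\to0$.

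The limit $\phi_0$ depends only on $y_1$ and is nonincreasing in $|y_1|$. As it belongs to $\mathcal P$, it equals $1$. For $P\ne-t$, the quantity $N(r,P)$ therefore has a positive limit. It remains to exclude

$$N(r,-t)=o\Big(\frac1{\log\log(1/r)}\Big).\tag{4.2}$$

From now on $v(y,s)$, with $y\in\mathbb R$, denotes $V$ in similarity variables. We know that $v(s)\to1$ in $L^2_{\rm loc}$.

**Step 3: Under (4.2) the positivity set is wide.** For $t=-e^{-s}$, apply Lemma 4.1 with $P=-t$ and $r=12\sqrt{|t|\log s}$. Since $\log\log(1/r)\sim\log s$, we get $-t-V(x,t)\le o(|t|)$ for $|x|\le5\sqrt{|t|\log s}$. Hence there is $s_2\ge7$ such that $v>0$ on

$$\Omega=\{(y,s):\ s\ge s_2,\ 0\le y\le5\sqrt{\log s}\}.$$

**Step 4: A barrier.** In $\Omega$, the function $\Phi=-v_y$ is smooth and nonnegative, and

$$\mathcal M\Phi:=\Phi_s-\Phi_{yy}+\tfrac y2\Phi_y-\tfrac12\Phi=0,\qquad\Phi(0,s)=0 .$$

Moreover $\Phi>0$ for $y>0$. Otherwise, by the strong maximum principle, $v(\cdot,s)$ would be constant on its interval of positivity for some $s$. It would then be a positive constant on $\mathbb R$, whereas it tends to zero at infinity. By Hopf's lemma at $y=0$, there is $c_1>0$ with $\Phi\ge2c_1y$ on $\Omega\cap\{s=s_2\}$.

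Consider

$$\Psi(y,s)=y\Big(1+\frac7s-\frac{e^{y^2/8}}{s^2}\Big).$$

In $\Omega$ we compute

$$\mathcal M\Psi=\frac y{s^2}\Big[\Big(\frac2s+\frac34-\frac{y^2}{16}\Big)e^{y^2/8}-7\Big]\le0,$$

because $\max_y(\frac74-\frac{y^2}{16})e^{y^2/8}=\frac12e^{5/2}<7$. Furthermore $\Psi\le2y$ in $\Omega$, and $\Psi\le y(2-s^{9/8})<0$ on $y=5\sqrt{\log s}$.

Thus $\Phi\ge c_1\Psi$ on the parabolic boundary of $\Omega$, and so throughout $\Omega$. For large $s$ this gives $\Phi\ge c_1y/2$ on $[0,2]$. Therefore

$$v(y,s)-v(y+1,s)\ge c_1/4\qquad\text{for }0\le y\le1 .$$

This contradicts $v(s)\to1$, so (4.2) is false. ∎

## 5 The singular set when $f$ is Dini

The passage from the expansion to manifolds is the classical one. We use Whitney's extension theorem [Wh] and the following case of its parabolic version [DGPT, Theorem B.1].

*Let $\mathcal K\subset\mathbb R^{n+1}$ be compact, and let $P_X$, $X\in\mathcal K$, be polynomials of parabolic degree at most two. Suppose that, uniformly for $X,Y\in\mathcal K$ and $|\beta|+2j\le2$,*

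$$\partial_x^\beta\partial_t^jP_X(Y-X)-\partial_x^\beta\partial_t^jP_Y(0)=o\big(d(Y-X)^{2-|\beta|-2j}\big).$$

*Then there is $F\in C^{2,1}_{x,t}(\mathbb R^{n+1})$ with $\partial_x^\beta\partial_t^jF(X)=\partial_x^\beta\partial_t^jP_X(0)$ on $\mathcal K$ for these $\beta,j$.*

**Proof of Corollary 1.4.**

**Step 1: Continuity of the blow-ups.** By interior $L^p$ estimates, $u$ and $\nabla u$ are bounded near the origin. Multiplying $u$ by a cut-off with small support, we may assume that $f$ is bounded and $u$ is uniformly continuous. At points near the origin this changes $v$ and $D$ by terms that tend to zero, so the singular points and their blow-ups are unchanged.

For a singular point $X$ near the origin, apply Theorem 1.1 to $u(X+\cdot)/f(X)$, and call the resulting polynomial $P_X=\frac12x\cdot A_Xx+m_Xt$. If $\bar\sigma$ is the modulus of $f$, splitting the integral at $|x|=\sqrt r$ gives $\sigma(r)\le C(\bar\sigma(2\sqrt r)+e^{-c/r})$. Here $C$ depends on $f$ but not on $X$, and the bound is Dini.

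The convergence in (3.7) is therefore uniform in $X$. For fixed $s$, the function $v(s)$ depends uniformly continuously on $X$. Hence $X\mapsto P_X$ is uniformly continuous. It extends to the closure $\mathcal K$ of the set of singular points in a small neighborhood of the origin.

**Step 2: Compatibility.** Let $X=(x,t)$ and $Y=(y,t')$ be singular, with $t'\le t$, and write $d=d(Y-X)$. Since $u(Y)=0$, Lemma 4.1 at $X$ with $r=3d$ gives, uniformly,

$$\tfrac12(y-x)\cdot A_X(y-x)+|m_X|\,|t'-t|=o(d^2).\tag{5.1}$$

By Step 1, this holds for all $X,Y\in\mathcal K$, in either order. As $0\le A_X\le I$, it implies $|A_X(y-x)|=o(d)$. The extension theorem now gives $F\in C^{2,1}_{x,t}$ with $\nabla F=0$ and $D^2F(X)=A_X$ on $\mathcal K$.

**Step 3: Conclusion.** Compare the spatial Taylor expansions of $F$ at $(x,t)$ and $(x,t+\delta)$. For $|\xi|\le\sqrt\delta$ this gives

$$\big(\nabla F(x,t+\delta)-\nabla F(x,t)\big)\cdot\xi=o(\delta).$$

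So $\nabla F$ is parabolic $C^1$.

Suppose $\ker A_0=\mathbb R^k\times\{0\}$ with $k\le n-1$. By the implicit function theorem, with $t$ as a parameter, the equations $\partial_iF=0$ for $i>k$ define $(x_{k+1},\dots,x_n)$ near $X_0$ as a function of $(x_1,\dots,x_k,t)$. Its spatial gradient is continuous, and its time increments are bounded by a constant times those of $\nabla F$. This proves part 1.

If $m_0<0$, then (5.1) gives $|t'-t|=o(|y-x|^2)$ on $\mathcal K$ near $X_0$. So $\mathcal K$ is locally a graph $t=t(x)$ over a compact set. Whitney's theorem, with zero first and second derivatives, extends this function to a $C^2$ function. This proves part 2.

Finally, $\operatorname{tr}A_0-m_0=1$, so $A_0\ne0$ or $m_0<0$. ∎
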